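\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{innerthm}{Theorem}
\newenvironment{thmref}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\renewcommand{\S}{\mathcal S}
\newcommand{\T}{\mathcal T}
\renewcommand{\L}{\mathcal L}
\newcommand{\J}{\mathcal J}
\newcommand{\Nop}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp conditions for the convergence of $p$-harmonious functions with respect to rough measures}
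\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\let\thefootnote\relax\footnotetext{\emph{Keywords:} mean value property, $p$-harmonious functions, tug-of-war with noise, weighted $p$-laplacian, Liouville theorem.}}

\begin{abstract}
Let $\mu$ be a measure in $\R^n$ with a positive density of class $C^\gamma$, and let $B_x$ be the ball of center $x$ and radius $\eps\varrho(x)$, where $\varrho$ is of class $C^\sigma$ and $0<\sigma\leq\gamma<1$. For $0<\alpha<1$ we study the equation
$$
u(x)=\frac{\alpha}{2}\Big(\sup_{B_x}u+\inf_{B_x}u\Big)+(1-\alpha)\fint_{B_x}u\,d\mu .
$$
We prove that its solutions converge to those of a weighted $p$-Laplace equation as $\eps\to0$, for all such $\mu$ and $\varrho$, if and only if $\gamma+\sigma>1$. In that range they satisfy H\"older estimates independent of $\eps$. We also show that the Liouville theorem and the Harnack inequality can fail for balls of constant radius and a smooth density arbitrarily close to $1$.
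\end{abstract}

\section{Introduction}

In this paper we ask how rough a measure can be if the nonlinear mean value property associated with it is still to behave like the $p$-Laplace equation. We start by recalling what happens for Lebesgue measure.

Let $n\geq2$, $2<p<\infty$ and
\begin{equation}\label{alpha}
\alpha=\frac{p-2}{p+n}\in(0,1).
\end{equation}
A function is called \emph{$p$-harmonious} with step $\eps$ if
\begin{equation}\label{dpp}
u(x)=\frac{\alpha}{2}\Big(\sup_{B(x,\eps)}u+\inf_{B(x,\eps)}u\Big)+(1-\alpha)\fint_{B(x,\eps)}u\,d\mu,
\end{equation}
where $\mu$ is Lebesgue measure. This is the dynamic programming principle for a version of the tug-of-war with noise of Peres and Sheffield \cite{PS}. Manfredi, Parviainen and Rossi \cite{MPR} proved that $p$-harmonious functions with fixed boundary values converge to the solution of $\Delta_pu=\diver(|\nabla u|^{p-2}\nabla u)=0$ as $\eps\to0$. Luiro, Parviainen and Saksman \cite{LPS1} obtained a Lipschitz estimate and a Harnack inequality with constants independent of $\eps$. Uniform H\"older estimates are now known for a large class of equations with symmetric noise \cite{ABP}, and a convergence theorem for variable radii is given in \cite{AL2}.

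Equation \eqref{dpp} makes sense in any metric measure space. In that setting Arroyo and Llorente \cite{AL1} proved local H\"older continuity under an annular decay condition, for suitable variable radii. Their constants blow up as the radii shrink. This leaves two basic questions for a general measure.
\begin{enumerate}
\item Are there estimates independent of the step? In particular, do the Harnack inequality and the Liouville theorem follow from doubling and a Poincar\'e inequality, as they do for $p$-harmonic functions?
\item Do the solutions converge to those of a $p$-Laplace equation?
\end{enumerate}

Suppose that $d\mu=e^{\psi}dx$. If $\psi$ and $u$ are smooth and $\nabla u\neq0$, the right-hand side of \eqref{dpp} equals $u+\frac{\eps^2}{2(p+n)}\Nop_\psi u+o(\eps^2)$, where
\begin{equation}\label{N}
\Nop_\psi u=\Delta u+(p-2)\frac{D^2u\,\nabla u\cdot\nabla u}{|\nabla u|^2}+2\nabla\psi\cdot\nabla u .
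\end{equation}
Multiplying by $e^{2\psi}|\nabla u|^{p-2}$, we see that the expected limit equation is
\begin{equation}\label{pde}
\diver\big(e^{2\psi}|\nabla u|^{p-2}\nabla u\big)=0 .
\end{equation}
This situation arises in semi-supervised learning, where $\mu$ is the distribution of the data. Calder \cite{Ca} proved uniform H\"older estimates and convergence to \eqref{pde} on random geometric graphs, for $C^2$ densities and $p>n$. See also \cite{HL}, and \cite{FCL} for nearest neighbor graphs, which lead to variable radii. The linear case $\alpha=0$ with a Lipschitz density is studied in \cite{AKS}.

Neither \eqref{dpp} nor \eqref{pde} involves derivatives of $\psi$, but the passage from one to the other through \eqref{N} does. If $\psi$ is only of class $C^\gamma$, the barycenter of $B(x,\eps)$ may lie at distance $\eps^{1+\gamma}$ from $x$. This is much larger than the terms of order $\eps^2$ that produce the equation. To our knowledge, both questions have remained open already for H\"older continuous densities in $\R^n$.

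We find the exact threshold for the second question when the density and the radius are H\"older continuous, and we prove uniform estimates above it. Below the threshold, small oscillations of the data add up to a drift that does not appear in \eqref{pde}. The same drift gives a negative answer to the first question.

\section{Preliminary definitions and main results}

\subsection{Admissible data and solutions}

Throughout the paper $n\geq2$, $\alpha$ and $p$ are as in \eqref{alpha}, and $0<\sigma\leq\gamma<1$. We write $[f]_\theta$ for the $\theta$-H\"older seminorm of $f$ in $\R^n$.

\begin{defn}
A pair $(\psi,\varrho)$ of bounded functions in $\R^n$ is \emph{$(\gamma,\sigma)$-admissible}, with constant $\Lambda\geq1$, if
$$
[\psi]_\gamma\leq\Lambda,\qquad[\varrho]_\sigma\leq\Lambda,\qquad\Lambda^{-1}\leq\varrho\leq\Lambda .
$$
\end{defn}

Given such a pair and $\eps>0$, let $d\mu=e^\psi dx$ and let $B_x$ be the open ball $B(x,\eps\varrho(x))$. We set
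$$
\S u(x)=\frac12\Big(\sup_{B_x}u+\inf_{B_x}u\Big),\qquad\M u(x)=\fint_{B_x}u\,d\mu,\qquad\T=\alpha\S+(1-\alpha)\M .
$$

\begin{defn}
Let $D$ be open and $\widetilde D=\bigcup_{x\in D}B_x$. A bounded Borel function $u$ on $\widetilde D$ is an \emph{$\eps$-solution} in $D$ if $u=\T u$ in $D$. It is a \emph{subsolution} if $u\leq\T u$, and a \emph{supersolution} if $u\geq\T u$.
\end{defn}

If $u$ is an $\eps$-solution, then $u(x_0+\lambda\,\cdot)$ is an $\eps/\lambda$-solution for the data $\psi(x_0+\lambda\,\cdot)$ and $\varrho(x_0+\lambda\,\cdot)$. The seminorms are multiplied by $\lambda^\gamma$ and $\lambda^\sigma$, so admissibility is preserved when $\lambda\leq1$.

The next lemma is proved in \cite{LPS2} for $\psi=0$ and $\varrho=1$. We include the short argument.

\begin{lemma}\label{comparison}
Let $D$ be bounded and open. If $u$ is a subsolution and $v$ a supersolution in $D$, then $\sup_D(u-v)\leq\sup_{\widetilde D\setminus D}(u-v)$. For each bounded continuous $g$ there is a unique $\eps$-solution in $D$ that equals $g$ outside $D$.
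\end{lemma}

\begin{proof}
Suppose that the inequality fails. Let $m=\sup_D(u-v)$ and $f=m-(u-v)\geq0$. Then $f\geq(1-\alpha)\M f$ in $D$, so the compact set $Z=\{x\in\overline D:\M f(x)=0\}$ is nonempty and contains every zero of $f$. If $x\in Z$, almost every point of $B_x$ is a zero of $f$. This is impossible at a point of $Z$ with largest first coordinate.

For existence, let $u_0=\inf g$ and $u_{j+1}=\T u_j$ in $D$, with $u_j=g$ outside $D$. These Borel functions increase to a bounded limit $u$, and
$$
\|u-u_{j+1}\|_\infty\leq\alpha\|u-u_j\|_\infty+C\|u-u_j\|_{L^1(D)} .
$$
The last term tends to zero, so the convergence is uniform and $u=\T u$.
\end{proof}

We say that a bounded open set $\Omega$ satisfies the \emph{exterior corkscrew condition} if there is $c>0$ such that $B(y,\lambda)\setminus\Omega$ contains a ball of radius $c\lambda$ for all $y\in\partial\Omega$ and $0<\lambda\leq1$. Lipschitz domains have this property.

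We use the basic theory of \eqref{pde} from \cite{HKM}: the comparison and strong minimum principles, stability under uniform limits, and solvability of the Dirichlet problem in such sets. Bounded solutions of \eqref{pde} with a bounded right-hand side satisfy $C^{1,\beta}$ estimates for some $\beta>0$, in the interior and, for smooth data, up to the boundary \cite{Li}. We also need the following two results.

\begin{Thm}[\cite{JLM}]
Let $U$ be continuous. Suppose that $\Delta_p\varphi(x)\geq0$ whenever $\varphi$ is smooth, $\nabla\varphi(x)\neq0$, and $U-\varphi$ or $-U-\varphi$ has a strict local maximum at $x$. Then $U$ is $p$-harmonic.
\end{Thm}

\begin{Thm}[{\cite[Corollary 1.4]{LO}}]
Let $p>2$ and $p'=p/(p-1)$. If $U$ is $p$-harmonic in $\R^n$ and $|U(x)|\leq C(1+|x|)^{p'}$, then $U$ is affine.
\end{Thm}

The second one comes from the recent computer-assisted proof of the $C^{p'}$ conjecture by Lee and Oh. It is used only in Step 1 of the proof of Theorem \ref{convergence}.

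\subsection{Main results}

Our positive results are the following.

\begin{thmref}{\ref{holder}}
Let $\gamma+\sigma>1$, $0<\theta<1$ and $0<\eps\leq1$, and let $(\psi,\varrho)$ be $(\gamma,\sigma)$-admissible with constant $\Lambda$. If $u$ is an $\eps$-solution in $B(0,1)$ and $|u|\leq1$, then
$$
|u(x)-u(y)|\leq C(|x-y|+\eps)^\theta\qquad\text{for }x,y\in B(0,1/2),
$$
where $C=C(n,p,\gamma,\sigma,\Lambda,\theta)$.
\end{thmref}

\begin{thmref}{\ref{convergence}}
Let $\gamma+\sigma>1$ and let $(\psi,\varrho)$ be $(\gamma,\sigma)$-admissible. Suppose that $\Omega$ satisfies the exterior corkscrew condition and that $g$ is bounded and continuous. Then the $\eps$-solutions in $\Omega$ with exterior values $g$ converge uniformly, as $\eps\to0$, to the solution of \eqref{pde} with boundary values $g$.
\end{thmref}

The condition $\gamma+\sigma>1$ cannot be weakened, not even to include the case of equality.

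\begin{thmref}{\ref{nonconvergence}}
If $\gamma+\sigma\leq1$, there is a $(\gamma,\sigma)$-admissible pair for which the conclusion of Theorem \ref{convergence} fails in every $\Omega$, for some $g$. If $\gamma\leq1/3$, one can take $\varrho\equiv1$.
\end{thmref}

Thus, when the density and the radius have the same regularity $C^\gamma$, the critical exponent is $\gamma=1/2$. At large scales even smoothness does not help.

\begin{thmref}{\ref{liouville}}
\emph{(i)} There are smooth functions $\psi$ with $\|\psi\|_\infty$ arbitrarily small such that \eqref{dpp}, with $\eps=1$ and $d\mu=e^\psi dx$, has a bounded nonconstant Lipschitz solution in $\R^n$.

\emph{(ii)} The estimate of Theorem \ref{holder} is false for every $\theta$ if $\gamma+\sigma<1$. If $\gamma<1/3$, it is false even with $\varrho\equiv1$.
\end{thmref}

The measure in (i) is comparable to Lebesgue measure. Hence it is doubling, has the annular decay property and supports a $1$-Poincar\'e inequality. Subtracting the infimum from the solution shows that there is no scale invariant Harnack inequality.

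Two cases are not decided here: the H\"older estimate when $\gamma+\sigma=1$, and the special case $\varrho\equiv1$ when $1/3<\gamma\leq1/2$.

\section{Construction of barriers}

In this section we assume that
$$
\kappa:=\gamma+\sigma-1>0 .
$$
We modify a smooth test function so that $\T$ acts on it as if $\psi$ were smooth. This is a form of the perturbed test function method of Evans \cite{Ev}, with one corrector for each dyadic scale. The coefficients are mollified at every stage, as in the iteration of Conti, De Lellis and Sz\'ekelyhidi \cite{CDS}.

Fix a real radial Schwartz function $\Phi$ with $\widehat\Phi=1$ on $\{|\xi|\leq1\}$ and $\widehat\Phi=0$ on $\{|\xi|\geq2\}$. Put $\Phi_r=r^{-n}\Phi(\cdot/r)$ and $\Pi_rf=f*\Phi_r$. For $0<\theta\leq1$ and $k\geq1$,
\begin{equation}\label{mollify}
|f-\Pi_rf|\leq C[f]_\theta\,r^\theta,\qquad|D^k\Pi_rf|\leq C_k[f]_\theta\,r^{\theta-k}.
\end{equation}

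\subsection{The linearized equation}

For $q=(\zeta,s)$ with $\zeta\in\R^n\setminus\{0\}$ and $s>0$, write $\nu=\zeta/|\zeta|$ and $t=\eps s$, and define
\begin{align*}
\L_qf(x)&=\frac\alpha2\big(f(x+t\nu)+f(x-t\nu)\big)+(1-\alpha)\fint_{B(0,t)}f(x+h)\,dh-f(x),\\
\J_qf(x)&=(1-\alpha)\fint_{B(0,t)}(\zeta\cdot h)\,f(x+h)\,dh .
\end{align*}
For $K\geq1$, let $Q_K$ be the set of $q$ with $|\zeta|,s\in[K^{-1},K]$. A \emph{corrector} for a bounded continuous function $g$ is a function $\chi$ on $\R^n\times\R^{n+1}$ such that
$$
\L_q\chi(\cdot,q)+\J_qg=0\qquad\text{for all }q\in Q_K .
$$
In the next two lemmas the constants depend only on $n$, $\alpha$ and $K$.

\begin{lemma}\label{low}
If $r\geq\eps$ and $\widehat g$ is supported in $\{1/r\leq|\xi|\leq4/r\}$, then $g$ has a smooth corrector with
$$
|D_x^aD_q^b\chi|\leq Cr^{1-a}\|g\|_\infty\qquad\text{for }a+b\leq2 .
$$
\end{lemma}

\begin{proof}
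Let $\Gamma(\eta)=\fint_{B(0,1)}\cos(h\cdot\eta)\,dh$ and
\begin{equation}\label{symbol}
\ell(\eta)=\alpha\big(1-\cos(\nu\cdot\eta)\big)+(1-\alpha)\big(1-\Gamma(\eta)\big).
\end{equation}
The symbols of $-\L_q$ and $\J_q$ are $\ell(t\xi)$ and $-i(1-\alpha)t\,\zeta\cdot\nabla\Gamma(t\xi)$. With $\lambda=t/r$ and $\eta=r\xi$, the second divided by the first equals
$$
-i(1-\alpha)\,r\;\frac{\lambda^{-1}\zeta\cdot\nabla\Gamma(\lambda\eta)}{\lambda^{-2}\ell(\lambda\eta)} .
$$
The numerator and the denominator extend smoothly to $\lambda=0$, and the denominator is positive for $\eta\neq0$ and $0\leq\lambda\leq2K$. Multiply this quotient by a fixed cutoff in $\eta$, equal to $1$ on $\{1\leq|\eta|\leq4\}$ and vanishing near $0$. Multiply it also by a cutoff in $q$, equal to $1$ on $Q_K$ and supported in the interior of $Q_{2K}$.

Let $\chi(\cdot,q)$ be the image of $g$ under the resulting multiplier. Its kernel has the form $r^{1-n}H(x/r,q)$. Since $\eps/r\leq1$, the function $H$ and its derivatives in $q$ are uniformly bounded in the Schwartz class. The estimates follow.
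\end{proof}

\begin{lemma}\label{high}
If $\widehat g$ is supported in $\{|\xi|\geq1/\eps\}$, then $g$ has a corrector with
$$
|\chi|\leq C\eps\|g\|_\infty,\qquad|\chi(x,q)-\chi(x',q')|\leq C\big(|x-x'|+\eps|q-q'|\big)\|g\|_\infty .
$$
\end{lemma}

\begin{proof}
By scaling we take $\eps=1$ and $\|g\|_\infty=1$. Let $E$ be the Banach space of bounded continuous $f$ with $\Pi_4f=0$. It contains $g$ and is invariant under convolution with finite measures. For $q\in Q_{2K}$ write $\L_q=\alpha S+(1-\alpha)A-I$, where $S$ is the two-point average and $A$ is the ball average.

The kernel $a_j$ of $A^j$ is a probability density supported in $\overline B(0,2Kj)$, and $A^jf=f*(a_j-\Pi_4a_j)$ for $f\in E$. By Plancherel's theorem, $\|a_j-\Pi_4a_j\|_2\leq C\tau^j$ for some $\tau<1$. The $L^1$ norm of this function is therefore at most $Cj^{n/2}\tau^j$ on $B(0,4Kj)$. Outside that ball it is at most $Cj^{-2}$, by the decay of $\Phi$. Hence $\sum_j\|A^j\|_{E\to E}\leq C$.

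The operator $G=(1-\alpha)(I-\alpha S)^{-1}$ has norm at most $1$ and commutes with $A$. It follows that $-\L_q=(I-\alpha S)(I-GA)$ has a uniformly bounded inverse on $E$, which commutes with translations. Put $\chi(\cdot,q)=(-\L_q)^{-1}\J_qg$.

The function $\J_qg(x)$ is bounded and Lipschitz in $x$ and $q$, because the kernel of $\J_q$ and its translates depend on these variables in a Lipschitz way in $L^1$. So $\chi$ is bounded and Lipschitz in $x$. Moreover,
$$
-\L_q\big(\chi(\cdot,q)-\chi(\cdot,q')\big)=(\J_q-\J_{q'})g+(\L_q-\L_{q'})\chi(\cdot,q'),
$$
and the right-hand side is $O(|q-q'|)$ because $\chi(\cdot,q')$ is Lipschitz. We finish by multiplying $\chi$ by a cutoff in $q$, as before.
\end{proof}

\subsection{Corrected test functions}

\begin{prop}\label{key}
Let $(\psi,\varrho)$ be $(\gamma,\sigma)$-admissible with constant $\Lambda\leq K$. There are $r_0,C>0$, depending only on $n,p,\gamma,\sigma,K$, with the following property. Let $r\leq r_0$ and $\eps\leq r^2$, and let $\varphi\in C^3(\R^n)$ satisfy
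$$
|D^2\varphi|\leq Kr^{\gamma-1},\qquad|D^3\varphi|\leq Kr^{\gamma-2}.
$$
Then there is a continuous function $\varphi^\eps$ such that $|\varphi^\eps-\varphi|\leq Cr^{1+\gamma}$ and
$$
\Big|\T\varphi^\eps-\varphi^\eps-\frac{\eps^2\varrho^2}{2(p+n)}\,\Nop_{\Pi_r\psi}\varphi\Big|\leq C\eps^2r^\kappa
$$
at every point where $K^{-1}\leq|\nabla\varphi|\leq K$.
\end{prop}

\begin{proof}
\emph{Step 1: the construction.} Let $r_j=2^{-j}r$ and let $N$ be the first index with $r_N\leq\eps$. Write $\psi=\Pi_r\psi+\sum_{j=0}^Ng_j$, where
$$
g_j=\Pi_{r_{j+1}}\psi-\Pi_{r_j}\psi\quad(j<N),\qquad g_N=\psi-\Pi_{r_N}\psi .
$$
Then $\|g_j\|_\infty\leq Cr_j^\gamma$. Let $\chi_j$ be the corrector for $g_j$ given by Lemma \ref{low} if $j<N$ and by Lemma \ref{high} if $j=N$, with $2K$ in place of $K$. Starting from $\varphi_0=\varphi$, define
$$
q_j=\big(\Pi_{r_j}\nabla\varphi_j,\ \Pi_{r_j}\varrho\big),\qquad w_j(x)=\chi_j(x,q_j(x)),\qquad\varphi_{j+1}=\varphi_j+w_j,
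$$
and put $\varphi^\eps=\varphi_{N+1}$.

We claim that $|D^2\varphi_j|\leq C_*r_j^{\gamma-1}$ for $j\leq N$, with a suitable $C_*\geq K$. Suppose that this holds for some $j$. By \eqref{mollify},
\begin{equation}\label{qj}
|D^kq_j|\leq C\big(C_*r_j^\gamma+Kr_j^\sigma\big)r_j^{-k}\qquad(k=1,2).
\end{equation}
This is at most $r_j^{-k}$ if $r_0$ is small in terms of $C_*$. For $j<N$ the chain rule then gives
\begin{equation}\label{wj}
|D^kw_j|\leq C_0r_j^{1+\gamma-k}\qquad(k=0,1,2),
\end{equation}
with $C_0$ independent of $C_*$. The claim follows by induction once we choose $C_*$ so that $2^{\gamma-1}(C_*+C_0)\leq C_*$.

In the same way, $|w_N|\leq C\eps^{1+\gamma}$ and $\Lip w_N\leq C\eps^\gamma$. In particular $|\varphi^\eps-\varphi|\leq Cr^{1+\gamma}$. Since $\sigma\leq\gamma$, \eqref{qj} now gives $|D^kq_j|\leq Cr_j^{\sigma-k}$.

Fix $x$ with $K^{-1}\leq|\nabla\varphi(x)|\leq K$, and set
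$$
\zeta=\nabla\varphi_N(x),\qquad q=(\zeta,\varrho(x)),\qquad t=\eps\varrho(x).
$$
By \eqref{wj}, $|\zeta-\nabla\varphi_j(x)|\leq Cr_j^\gamma$. So $q\in Q_{2K}$ if $r_0$ is small, and \eqref{mollify} and \eqref{qj} give
\begin{equation}\label{close}
|q_j-q|\leq Cr_j^\sigma\qquad\text{in }\overline B(x,t),\quad0\leq j\leq N .
\end{equation}

\emph{Step 2: linearization of $\T$.} For $|h|\leq t$ write $\varphi^\eps(x+h)=\varphi^\eps(x)+\zeta\cdot h+e(h)$. Then $e(0)=0$ and $\Lip e\leq C\eps^\gamma$. With $\nu=\zeta/|\zeta|$ we have $t-\nu\cdot h\geq|h-t\nu|^2/(2t)$, and therefore
$$
\zeta\cdot h+e(h)-\big(|\zeta|t+e(t\nu)\big)\leq C\eps^\gamma|h-t\nu|-\frac{|\zeta|}{2t}|h-t\nu|^2\leq C\eps^{1+2\gamma}.
$$
Thus the supremum of $\varphi^\eps$ on $B_x$ is $\varphi^\eps(x+t\nu)+O(\eps^{1+2\gamma})$. Likewise, the infimum is $\varphi^\eps(x-t\nu)+O(\eps^{1+2\gamma})$.

The normalized density of $\mu$ on $B_x$ is $1+\psi-\fint_{B_x}\psi\,dy+O(\eps^{2\gamma})$, and $|e|\leq C\eps^{1+\gamma}$. Hence
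\begin{equation}\label{linearize}
\T\varphi^\eps(x)-\varphi^\eps(x)=\L_q\varphi^\eps(x)+\J_q\psi(x)+O(\eps^{1+2\gamma}).
\end{equation}
The error is acceptable because $1+2\gamma\geq2+\kappa$.

\emph{Step 3: the smooth part.} By Taylor's formula and \eqref{alpha}, at the point $x$,
$$
\L_q\varphi+\J_q\Pi_r\psi=\frac{t^2}{2(p+n)}\Big(\Delta\varphi+(p-2)D^2\varphi\,\nu\cdot\nu+2\nabla\Pi_r\psi\cdot\zeta\Big)+O(\eps^3r^{\gamma-2}).
$$
Replacing $\zeta$ by $\nabla\varphi(x)$, also in the definition of $\nu$, costs $O(\eps^2r^{2\gamma-1})$. Both errors are $O(\eps^2r^\kappa)$.

\emph{Step 4: the correctors.} Let $E_j(y)=\chi_j(y,q_j(y))-\chi_j(y,q)$. By the corrector equation, $\L_qw_j+\J_qg_j=\L_qE_j$. For $j<N$, Lemma \ref{low}, \eqref{qj} and \eqref{close} give, in $\overline B(x,t)$,
$$
|D^2E_j|\leq C\big(r_j^{\gamma-1}r_j^\sigma+r_j^\gamma r_j^{\sigma-1}+r_j^{1+\gamma}r_j^{\sigma-2}\big)\leq Cr_j^\kappa .
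$$
So $|\L_qE_j(x)|\leq C\eps^2r_j^\kappa$. For $j=N$, Lemma \ref{high} and \eqref{close} give $|E_N|\leq C\eps^{1+\gamma+\sigma}$ in that ball, and hence $|\L_qE_N(x)|\leq C\eps^{2+\kappa}$. Since $\kappa>0$, these errors add up to $O(\eps^2r^\kappa)$. Together with \eqref{linearize} and Step 3, this proves the proposition.
\end{proof}

\begin{cor}\label{barrier}
Let $D$ be bounded and open. Let $\varphi$ be smooth near $\overline D$, with $\nabla\varphi\neq0$ and $\Delta_p\varphi<0$ on $\overline D$. Given $\Lambda$ and $\eta>0$, there is $\delta>0$ such that the following holds. If $(\psi,\varrho)$ is admissible with constant $\Lambda$, $[\psi]_\gamma\leq\delta$ and $\eps\leq\delta$, then there is a supersolution $\varphi^\eps$ in $D$ with $|\varphi^\eps-\varphi|\leq\eta$ on $\widetilde D$.
\end{cor}

\begin{proof}
We may assume that $\varphi\in C_c^\infty(\R^n)$, so that Proposition \ref{key} applies with a fixed $K$. On $\overline D$ we have $\Nop_{\Pi_r\psi}\varphi\leq-c+C\delta r^{\gamma-1}$ with $c>0$. Choose first $r$ and then $\delta$ small enough.
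\end{proof}

\section{Regularity and convergence of solutions}

We continue to assume that $\gamma+\sigma>1$. We will use the Arzel\`a--Ascoli theorem in the following form, as in \cite{MPR}. If $(u_k)$ is locally bounded and $\lim_{s\to0}\limsup_k\operatorname{osc}_{B(x,s)}u_k=0$ for each $x$, then a subsequence converges locally uniformly to a continuous function.

\subsection{Interior estimates}

\begin{lemma}\label{limit}
Let $u_k$ be $\eps_k$-solutions for admissible pairs $(\psi_k,\varrho_k)$ with a common constant. If $\eps_k\to0$, $[\psi_k]_\gamma\to0$ and $u_k$ converges locally uniformly to a continuous function $U$, then $U$ is $p$-harmonic.
\end{lemma}

\begin{proof}
Otherwise, by \cite{JLM} and after a change of sign, there are a ball $D$ and a function $\varphi$ as in Corollary \ref{barrier} such that $\max_{\overline D}(U-\varphi)>\max_{\partial D}(U-\varphi)$. For small $\eta$ and large $k$, the functions $u_k$ and $\varphi^{\eps_k}$ then contradict Lemma \ref{comparison}.
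\end{proof}

The next proof is a blow-up argument in the manner of Simon \cite{Si}. At distances below the step we use the device of \cite[Section 4]{AL1}: the mean $\M$ has a modulus of continuity of its own, while $\S$ enters with the factor $\alpha<1$.

\begin{theorem}\label{holder}
Let $\gamma+\sigma>1$, $0<\theta<1$ and $0<\eps\leq1$, and let $(\psi,\varrho)$ be $(\gamma,\sigma)$-admissible with constant $\Lambda$. If $u$ is an $\eps$-solution in $B(0,1)$ and $|u|\leq1$, then
$$
|u(x)-u(y)|\leq C(|x-y|+\eps)^\theta\qquad\text{for }x,y\in B(0,1/2),
$$
where $C=C(n,p,\gamma,\sigma,\Lambda,\theta)$.
\end{theorem}

\begin{proof}
Let $d(x,y)=\min\{1-|x|,1-|y|\}$. It suffices to bound the finite quantity
$$
H=\sup_{x,y\in B(0,1)}d(x,y)^\theta\,\frac{|u(x)-u(y)|}{(|x-y|+\eps)^\theta}.
$$
Suppose that $H_k\to\infty$ for a sequence of steps, data and solutions. Choose $x_k,y_k$ at which the expression is at least $H_k/2$, and put $d_k=d(x_k,y_k)$ and $\lambda_k=|x_k-y_k|+\eps_k$. Then $d_k/\lambda_k\to\infty$, and in particular $\lambda_k\to0$. The functions
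$$
U_k(z)=\frac{d_k^\theta}{H_k\lambda_k^\theta}\big(u_k(x_k+\lambda_kz)-u_k(x_k)\big)
$$
are solutions with step $\eps_k'=\eps_k/\lambda_k\leq1$, for data whose seminorms tend to zero. They satisfy $U_k(0)=0$, $\sup_{|z|\leq1}|U_k|\geq1/2$ and
\begin{equation}\label{growth}
|U_k(z)-U_k(z')|\leq2(|z-z'|+\eps_k')^\theta\qquad\text{for }|z|,|z'|\leq\frac{d_k}{2\lambda_k}.
\end{equation}
We reach a contradiction by showing that a subsequence converges locally uniformly to a constant.

Suppose first that $\eps_k'\to0$ along a subsequence. By \eqref{growth} and Lemma \ref{limit}, a further subsequence converges to an entire $p$-harmonic function $U$ with $|U(z)|\leq2|z|^\theta$. The interior gradient estimate shows that $U$ is constant.

Otherwise we may assume that the rescaled radii converge locally uniformly to a constant $t>0$. Let
$$
m(s)=\sup_{R>0}\ \limsup_{k\to\infty}\ \sup\big\{|U_k(z)-U_k(z')|:|z|,|z'|\leq R,\ |z-z'|\leq s\big\},
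$$
which is finite by \eqref{growth}. Let $|z-z'|\leq s\leq1$. The homothety or translation taking $B_z$ to $B_{z'}$ moves points by at most $s+o(1)$. The normalized measures on these balls are at total variation distance at most $Cs+o(1)$. The equation and \eqref{growth} therefore give
$$
m(s)\leq\alpha\,m(2s)+Cs,
$$
so $m(0+)=0$. Hence a subsequence converges to a uniformly continuous function $U$, which satisfies \eqref{dpp} in $\R^n$ with radius $t$ and Lebesgue measure.

We conclude with the Choquet--Deny argument. Fix $h\in\R^n$, and let $V=U(\cdot+h)-U$ and $a=\sup V<\infty$. Then
$$
a-V(z)\geq(1-\alpha)\fint_{B(z,t)}(a-V).
$$
Choose $z_j$ with $V(z_j)\to a$, and let $U_\infty$ be a subsequential limit of $U(z_j+\cdot)-U(z_j)$. The corresponding difference $V_\infty\leq a$ satisfies the same inequality, and $V_\infty(0)=a$. So $V_\infty\equiv a$. By \eqref{growth}, $ja\leq2(j|h|+1)^\theta$ for all $j\geq1$, and hence $a\leq0$. Since $h$ is arbitrary, $U$ is constant.
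\end{proof}

\subsection{The Dirichlet problem}

Let $\Omega$ satisfy the exterior corkscrew condition with constant $c$, and let $g$ be bounded and continuous. We denote by $u_\eps$ the $\eps$-solution in $\Omega$ that equals $g$ outside $\Omega$.

\begin{lemma}\label{boundary}
If $y\in\partial\Omega$, then $u_\eps(x)\to g(y)$ as $x\to y$ and $\eps\to0$.
\end{lemma}

\begin{proof}
Choose $c_1,c_2>0$ so that $\varphi(x)=c_1-c_2|x|^{-n}$ equals $0$ for $|x|=c/4$ and $1$ for $|x|=5/2$. Then $\Delta_p\varphi<0$ away from the origin. For some $\eta>0$ we have $\varphi\geq\eta$ if $|x|\geq c/2$, $\varphi\geq1+\eta$ if $|x|\geq3$, and $\varphi\leq1-2\eta$ if $|x|\leq2$.

Let $\lambda$ be small, and put
$$
a=\sup_{B(y,5\lambda)}g,\qquad b=\max\Big\{a,\sup_{B(y,5\lambda)}u_\eps\Big\}.
$$
Rescale by the factor $\lambda$ so that the corkscrew ball becomes $B(0,c)$. If $\eps/\lambda$ is small, Corollary \ref{barrier} gives a supersolution $\phi$ in $\{c/2<|x|<3\}$ with $|\phi-\varphi|\leq\eta$. By Lemma \ref{comparison}, $u_\eps\leq a+(b-a)\phi$ in the part of the rescaled set $\Omega$ that lies in $B(0,3)$. In the original variables this gives
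$$
u_\eps\leq\eta a+(1-\eta)b\qquad\text{in }B(y,\lambda).
$$
Let $\eps\to0$ and then $\lambda\to0$. The upper limit $m$ of $u_\eps$ at $y$ satisfies $m\leq\eta g(y)+(1-\eta)\max\{g(y),m\}$, so $m\leq g(y)$. The same argument applies to $-u_\eps$.
\end{proof}

To identify the limit we use the commutator estimate of Constantin, E and Titi \cite{CET}, in a form close to that of \cite{CDS}.

\begin{lemma}\label{commutator}
Let $f:\R^n\to\R^m$ satisfy $[f]_\gamma<\infty$, and let $F$ be smooth with compact support. Then $|D(\Pi_rF(f)-F(\Pi_rf))|\leq Cr^{2\gamma-1}$.
\end{lemma}

\begin{proof}
Since $\int\nabla\Phi_r=0$, Taylor's formula gives
\begin{align*}
D\Pi_rF(f)(x)&=\int\big(F(f(y))-F(f(x))\big)\otimes\nabla\Phi_r(x-y)\,dy\\
&=DF(f(x))\,D\Pi_rf(x)+O(r^{2\gamma-1}).
\end{align*}
By \eqref{mollify}, replacing $DF(f(x))$ by $DF(\Pi_rf(x))$ produces an error of the same size.
\end{proof}

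\begin{theorem}\label{convergence}
Let $\gamma+\sigma>1$ and let $(\psi,\varrho)$ be $(\gamma,\sigma)$-admissible. Suppose that $\Omega$ satisfies the exterior corkscrew condition and that $g$ is bounded and continuous. Then the $\eps$-solutions in $\Omega$ with exterior values $g$ converge uniformly, as $\eps\to0$, to the solution of \eqref{pde} with boundary values $g$.
\end{theorem}

\begin{proof}
By Theorem \ref{holder} and Lemma \ref{boundary}, every sequence $\eps\to0$ has a subsequence along which $u_\eps$ converges uniformly to some $u\in C(\overline\Omega)$ with $u=g$ on $\partial\Omega$. By uniqueness, it is enough to prove that $u$ solves \eqref{pde}.

Let $B\Subset\Omega$ be a ball and let $f$ be smooth, with $u\leq f\leq u+\eta$ on $\partial B$. For $\delta\geq0$, let $v_\delta\in C^{1,\beta}(\overline B)$ be the weak solution of
\begin{equation}\label{vdelta}
\diver\big(e^{2\psi}|\nabla v_\delta|^{p-2}\nabla v_\delta\big)=-\delta\quad\text{in }B,\qquad v_\delta=f\quad\text{on }\partial B .
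\end{equation}
We claim that $u\leq v_\delta$ for $\delta>0$. Since $v_\delta\to v_0$ in $W^{1,p}(B)$, the claim gives $u\leq v_0$. The same argument for $-u$ gives $u\geq v_0-\eta$. So $u$ is a uniform limit of solutions of \eqref{pde} in $B$, and the theorem follows.

Write $v=v_\delta$, and suppose that $u-v$ has a positive maximum in $\overline B$. The set $Z$ where it is attained is a compact subset of $B$.

\emph{Step 1: $\nabla v\neq0$ on $Z$.} Suppose that $0\in Z$ and $\nabla v(0)=0$. Subtracting constants, we assume in this step that $u(0)=v(0)=0$ and $u\leq v$. For $\lambda\leq\lambda_0$, where $B(0,\lambda_0)\Subset B$, let
$$
m(\lambda)=\sup_{B(0,\lambda)}(|u|+|v|)+\lambda^{p'} .
$$
There are $\lambda_k\to0$ such that $m(R\lambda_k)\leq CR^{p'}m(\lambda_k)$ for $1\leq R\leq\lambda_0/\lambda_k$. Indeed, any sequence will do if $m(\lambda)/\lambda^{p'}$ is bounded. Otherwise, let $\lambda_k$ maximize this quotient on $[1/k,\lambda_0]$. Put
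$$
U_k=\frac{u(\lambda_k\,\cdot)}{m(\lambda_k)},\qquad V_k=\frac{v(\lambda_k\,\cdot)}{m(\lambda_k)},\qquad t_k=\frac{\lambda_k^{p'}}{m(\lambda_k)} .
$$
Along a subsequence, $t_k\to t\in[0,1]$ and $V_k\to V$ in $C^1_{\rm loc}(\R^n)$, where
$$
\Delta_pV=-\delta e^{-2\psi(0)}t^{p-1},\qquad V(0)=0,\qquad\nabla V(0)=0 .
$$
Choose steps $\eps_k$ from our subsequence so small that $\eps_k/\lambda_k\to0$ and $\|u_{\eps_k}-u\|_\infty/m(\lambda_k)\to0$. Apply Theorem \ref{holder} and Lemma \ref{limit} to the rescalings of $u_{\eps_k}$. They show that a subsequence of $U_k$ converges locally uniformly to an entire $p$-harmonic function $U$ with $|U(x)|\leq C(1+|x|)^{p'}$. By \cite{LO}, $U$ is affine.

Since $U\leq V$, $U(0)=V(0)=0$ and $\nabla V(0)=0$, we get $U\equiv0$. Then $V\geq0$ is $p$-superharmonic and vanishes at the origin, so $V\equiv0$ and $t=0$. This contradicts $\sup_{B(0,1)}(|U|+|V|)+t=1$.

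\emph{Step 2: regularity of $v$ near $Z$.} Choose an open set $D$ with $Z\subset D\Subset B\cap\{\nabla v\neq0\}$. For small $h$, the difference $w=v(\cdot+h)-v$ satisfies, near $\overline D$, a linear equation $\diver(\mathcal A_h\nabla w)=\diver F_h$. The matrix $\mathcal A_h$ is elliptic and H\"older continuous, uniformly in $h$, and
$$
F_h=\big(e^{2\psi}-e^{2\psi(\cdot+h)}\big)\big(|\nabla v|^{p-2}\nabla v\big)(\cdot+h).
$$
For small $\beta'>0$ we have $\|F_h\|_{C^{\beta'}}\leq C|h|^{\gamma-\beta'}$. The Schauder estimate \cite[Theorem 8.32]{GT} then gives $|\nabla w|\leq C|h|^{\gamma-\beta'}$. So $v$ is of class $C^{1,\gamma'}$ near $\overline D$ for every $\gamma'<\gamma$.

We can decrease $\gamma$ and $\sigma$ slightly while keeping $\sigma\leq\gamma$ and $\gamma+\sigma>1$. We may therefore assume that $v$ agrees near $\overline D$ with a compactly supported function $\tilde v\in C^{1,\gamma}(\R^n)$.

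\emph{Step 3: comparison.} Let $\varphi=\Pi_r\tilde v$. Apply Lemma \ref{commutator} to the map $(\psi,\nabla\tilde v)$, with a function $F(a,\zeta)$ that equals $e^{2a}|\zeta|^{p-2}\zeta$ near the image of $\overline D$. By \eqref{vdelta} and the decay of $\Phi$, $\diver\Pi_rF(\psi,\nabla\tilde v)\to-\delta$ uniformly on $\overline D$ as $r\to0$. Since $2\gamma>1$, also
$$
\diver\big(e^{2\Pi_r\psi}|\nabla\varphi|^{p-2}\nabla\varphi\big)\to-\delta\qquad\text{uniformly on }\overline D .
$$
Thus $\Nop_{\Pi_r\psi}\varphi\leq-c<0$ on $\overline D$ for all small $r$.

By \eqref{mollify}, Proposition \ref{key} applies to $\varphi$ on $\overline D$ with $K$ independent of $r$. For small $r$ and $\eps\leq r^2$, the function $\varphi^\eps$ is therefore a supersolution in $D$. Apply Lemma \ref{comparison} to $u_\eps$ and $\varphi^\eps$, and let first $\eps\to0$ and then $r\to0$. We obtain $\max_{\overline D}(u-v)\leq\max_{\partial D}(u-v)$, which is impossible because $Z\subset D$.
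\end{proof}

\section{Counterexamples}

In this section all the data depend only on $x_1$. Given functions $a$ and $t>0$ of one variable, define
\begin{multline*}
P_{a,t}f(y)=\frac\alpha2\big(f(y+t(y))+f(y-t(y))\big)\\
+(1-\alpha)\,\frac{\int_{B(0,1)}(fe^a)(y+t(y)h_1)\,dh}{\int_{B(0,1)}e^{a(y+t(y)h_1)}\,dh}.
\end{multline*}
This is a linear averaging operator. On continuous monotone functions of $x_1$ it coincides with $\T$ for $\eps=1$, $\psi=a(x_1)$ and $\varrho=t(x_1)$.

We write $\Gamma(\xi)$ and $\ell(\xi)$ for the functions in \eqref{symbol} evaluated at $\xi e_1$, with $\nu=e_1$. In terms of Bessel functions,
$$
\Gamma(\xi)=c_n\xi^{-n/2}J_{n/2}(\xi),\qquad\Gamma'(\xi)=-c_n\xi^{-n/2}J_{n/2+1}(\xi).
$$

\subsection{Periodic data with a drift}

We show that periodic data can push the associated Markov chain in a fixed direction. The mechanism is related to the ratchet effect for diffusions described by B\"uttiker \cite{Bu}. We treat two cases together:
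\begin{itemize}
\item[(A)] variable radius, where we set $\omega=\gamma+\sigma$;
\item[(B)] constant radius, where we set $\omega=3\gamma$.
\end{itemize}

\begin{lemma}\label{cell}
In each case there are $d>0$, a compact interval $I\subset(0,\infty)$ and, for every small $\tau>0$, smooth functions $a_\tau(y)$, $b_\tau(y)$, $X_\tau(y,s)$, periodic in $y$, with the following properties. Their $C^2$ norms are $O(\tau^\gamma)$, $O(\tau^\sigma)$ and $O(\tau^\gamma)$ respectively. For each $s\in I$, the function $F(y)=y+X_\tau(y,s)$ satisfies
$$
P_{a_\tau,\,s+b_\tau}F-F\geq d\,\tau^\omega\qquad\text{in }\R .
$$
In case \emph{(A)} the interval $I$ has positive length. In case \emph{(B)}, $I=\{1\}$ and $b_\tau=0$.
\end{lemma}

\begin{proof}
\emph{Case (A).} The function $c(t)=(1-\alpha)t\,\Gamma'(t)/\ell(t)$ is smooth on $(0,\infty)$. It has zeros but does not vanish identically, so there is an interval $I$ on which $c'$ has a constant sign $\iota=\pm1$. Let $\delta=\eta\tau^\gamma$ and $\delta'=\tau^\sigma$, with $\eta>0$ to be chosen, and put
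$$
a_\tau=\delta\cos y,\qquad b_\tau=\iota\delta'\sin y,\qquad X_\tau=\delta c(s)\sin y-\delta\delta'\,\frac{\ell(s)|c'(s)|}{2\ell(2s)}\cos2y .
$$
Write $t=s+b_\tau(y)$. To first order in $\delta$, the identity function contributes $\delta(1-\alpha)t\,\Gamma'(t)\sin y$ to $PF-F$, and a mode of frequency $j$ in $X_\tau$ is multiplied by $-\ell(jt)$. Hence
\begin{align*}
PF-F&=\delta\,\ell(t)\big(c(t)-c(s)\big)\sin y+\delta\delta'\,\frac{\ell(s)|c'(s)|}{2\ell(2s)}\,\ell(2t)\cos2y+O(\delta^2)\\
&=\delta\delta'\,\ell(s)|c'(s)|\Big(\sin^2y+\frac12\cos2y\Big)+O(\delta^2+\delta\delta'^2).
\end{align*}
The expression in parentheses equals $1/2$, and $\delta^2\leq\eta\delta\delta'$ because $\sigma\leq\gamma$. It suffices to take $\eta$ and $\tau$ small.

\emph{Case (B).} For $m\geq1$ and $\phi=m\pi/2+\pi/4$, Hankel's expansion gives
$$
(-1)^j\pi\sqrt{j/2}\;J_m(j\pi)=\cos\phi+\frac{4m^2-1}{8\pi j}\sin\phi+O(j^{-2}).
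$$
The right-hand side has a fixed nonzero sign for large integers $j$. Since $n\geq2$, we can fix an odd multiple $\xi$ of $\pi$ such that
\begin{equation}\label{signs}
\Gamma(\xi)\Gamma(2\xi)<0,\qquad\Gamma'(\xi)\neq0 .
\end{equation}
Let $g(y)=\cos\xi y+\sin2\xi y$ and $a_\tau=\log(1+\delta g)$, with $\delta=\pm\tau^\gamma$. Write $Sf=\frac12(f(\cdot+1)+f(\cdot-1))$ and
$$
Af(y)=\fint_{B(0,1)}f(y+h_1)\,dh,\qquad A_1f(y)=\fint_{B(0,1)}h_1f(y+h_1)\,dh .
$$
For $F=y+X$, clearing the denominator gives the identity
$$
(1+\delta Ag)(PF-F)=LX+(1-\alpha)\delta A_1g+\delta RX,
$$
where
\begin{align*}
LX&=\alpha(SX-X)+(1-\alpha)(AX-X),\\
RX&=\alpha(SX-X)Ag+(1-\alpha)\big(A(gX)-X\,Ag\big).
\end{align*}
The operator $L$ has symbol $-\ell$, so it is invertible on trigonometric polynomials of mean zero. Denote the mean by $\langle\cdot\rangle$, and define such polynomials by
$$
L\chi_1=-(1-\alpha)A_1g,\qquad L\chi_{i+1}=\langle R\chi_i\rangle-R\chi_i\quad(i=1,2).
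$$
With $X_\tau=\delta\chi_1+\delta^2\chi_2+\delta^3\chi_3$ we get
$$
(1+\delta Ag)(PF-F)=\delta^2\langle R\chi_1\rangle+\delta^3\langle R\chi_2\rangle+O(\delta^4).
$$

The operators $S$ and $A$ are symmetric, $S\cos\xi y=-\cos\xi y$ and $S\sin2\xi y=\sin2\xi y$. Therefore
$$
\langle RX\rangle=\alpha\langle X\,(SAg-Ag)\rangle=-2\alpha\,\Gamma(\xi)\langle X\cos\xi y\rangle .
$$
We have $\chi_1=c_1\sin\xi y+c_2\cos2\xi y$, where $c_1=(1-\alpha)\Gamma'(\xi)/\ell(\xi)\neq0$. In particular $\langle R\chi_1\rangle=0$. The coefficient of $\cos\xi y$ in $R\chi_1$ is
$$
-\alpha c_1\Gamma(2\xi)+\frac{1-\alpha}2\Big((c_1+c_2)\Gamma(\xi)-c_1\Gamma(2\xi)-c_2\Gamma(\xi)\Big).
$$
Dividing by $\ell(\xi)$ gives its coefficient in $\chi_2$. Hence
$$
\langle R\chi_2\rangle=-\frac{\alpha c_1\Gamma(\xi)}{2\ell(\xi)}\Big((1-\alpha)\Gamma(\xi)-(1+\alpha)\Gamma(2\xi)\Big),
$$
which is not zero by \eqref{signs}. We choose the sign of $\delta$ so that $\delta^3\langle R\chi_2\rangle>0$.
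\end{proof}

From now on $s_0$ is the midpoint of $I$.

\subsection{Failure of the Liouville theorem and of convergence}

\begin{theorem}\label{liouville}
\emph{(i)} There are smooth functions $\psi$ with $\|\psi\|_\infty$ arbitrarily small such that \eqref{dpp}, with $\eps=1$ and $d\mu=e^\psi dx$, has a bounded nonconstant Lipschitz solution in $\R^n$.

\emph{(ii)} The estimate of Theorem \ref{holder} is false for every $\theta$ if $\gamma+\sigma<1$. If $\gamma<1/3$, it is false even with $\varrho\equiv1$.
\end{theorem}

\begin{proof}
We make the drift point away from the hyperplane $\{x_1=0\}$. Let $\vartheta$ be a smooth even function that vanishes near $0$ and equals $1$ outside $(-1,1)$. In either case of Lemma \ref{cell}, take $\eps=1$ and
$$
\psi(x)=\vartheta(x_1)a_\tau(|x_1|),\qquad\varrho(x)=s_0+\vartheta(x_1)b_\tau(|x_1|).
$$
For small $\tau$, the function $F=y+X_\tau(y,s_0)$ is increasing, $|X_\tau|\leq1$ and $\varrho\leq2s_0$.

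Let $y_0=2s_0+1$ and $f=1-e^{-\lambda(F-y_0-1)}$, with $0<\lambda\leq1$. By Lemma \ref{cell} and Taylor's formula,
$$
Pf-f\geq e^{-\lambda(F-y_0-1)}\big(\lambda d\tau^\omega-C\lambda^2\big),
$$
which is nonnegative for $\lambda=c\tau^\omega$ with a small constant $c$. We have $f\leq0$ for $y\leq y_0$, and the balls $B_x$ with $x_1>y_0$ lie in $\{x_1>1\}$. Hence $u_-(x)=\max\{f(x_1),0\}$ is a subsolution in $\R^n$. By symmetry, $u_+(x)=1-u_-(-x)$ is a supersolution, and $u_-\leq u_+$.

The iterates $\T^ju_-$ increase and stay below $u_+$. Comparing nearby balls as in the proof of Theorem \ref{holder}, we get the Lipschitz version of the estimate in \cite[Section 4]{AL1}:
$$
\Lip(\T w)\leq\alpha(1+\Lip\varrho)\Lip w+C\|w\|_\infty .
$$
For small $\tau$ we have $\alpha(1+\Lip\varrho)<1$, so the iterates are uniformly Lipschitz. They converge locally uniformly to a solution $u$ with $u_-\leq u\leq u_+$. In particular, $u$ tends to $1$ as $x_1\to+\infty$ and to $0$ as $x_1\to-\infty$. In case (B) this proves (i).

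For (ii), note that $u(\cdot/\tau)$ is a $\tau$-solution for the pair $(\psi(\cdot/\tau),\varrho(\cdot/\tau))$. This pair is $(\gamma,\sigma)$-admissible with a constant independent of $\tau$. The values of $u(\cdot/\tau)$ at the points $\pm C\tau^{1-\omega}e_1$ differ by at least $1/2$. If $\omega<1$, these points tend to the origin as $\tau\to0$.
\end{proof}

\begin{theorem}\label{nonconvergence}
If $\gamma+\sigma\leq1$, there is a $(\gamma,\sigma)$-admissible pair for which the conclusion of Theorem \ref{convergence} fails in every $\Omega$, for some $g$. If $\gamma\leq1/3$, one can take $\varrho\equiv1$.
\end{theorem}

\begin{proof}
Increasing the exponents only makes admissibility more restrictive, so we may assume that $\omega=1$ in Lemma \ref{cell}. We take
$$
\psi=\sum_{j\geq1}a_{\eps_j}(x_1/\eps_j),\qquad\varrho=s_0+\sum_{j\geq1}b_{\eps_j}(x_1/\eps_j),
$$
where $\eps_{j+1}\leq\eps_j/2$. Since $\sum_j\min\{\eps_j^\gamma,\eps_j^{\gamma-1}|h|\}\leq C|h|^\gamma$, and likewise for $\sigma$, this pair is admissible. If $\eps_1$ is small, all the partial sums of $\varrho$ take values in $I$. We identify functions of $x_1$ with functions of one variable, and we put $\lambda=d/\max_{s\in I}s^2$.

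Suppose that $\eps_1,\dots,\eps_{k-1}$ have been chosen, and let $\psi_k$ and $\varrho_k$ be the smooth partial sums over $j<k$. Define
$$
G_k(y)=\int_0^y\exp\Big(-\lambda z-\frac{2\psi_k(z)}{p-1}\Big)dz,
$$
so that $(p-1)G_k''+2\psi_k'G_k'=-(p-1)\lambda G_k'$. Let
$$
f(y)=G_k(y)+\eps\,G_k'(y)\,X_\eps\big(y/\eps,\varrho_k(y)\big).
$$
As $\eps\to0$ we have $f\to G_k$ in $C^1_{\rm loc}$, so $f$ is increasing on any given bounded interval for small $\eps$. Fix $y\in[-k,k]$, and let $s=\varrho_k(y)$ and $F(z)=z+X_\eps(z,s)$. For bounded $z$,
$$
f(y+\eps z)-f(y)=\eps G_k'(y)\big(F(y/\eps+z)-F(y/\eps)\big)+\tfrac12\eps^2z^2G_k''(y)+o(\eps^2).
$$

Consider $\T$ with step $\eps$ and data $\psi_k+a_\eps(\cdot/\eps)$, $\varrho_k+b_\eps(\cdot/\eps)$. The density at $y+\eps z$ is proportional to
$$
e^{a_\eps(y/\eps+z)}\big(1+\eps z\psi_k'(y)+O(\eps^2)\big).
$$
We average the expansion of $f$, using that $a_\eps$, $b_\eps$ and $X_\eps$ tend to zero. Uniformly for $y\in[-k,k]$, this gives
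\begin{align*}
\T f-f&=\eps G_k'\cdot(P_{a_\eps,s+b_\eps}F-F)(y/\eps)+\frac{\eps^2s^2}{2(p+n)}\big((p-1)G_k''+2\psi_k'G_k'\big)+o(\eps^2)\\
&\geq\tfrac12d\,\eps^2G_k'+o(\eps^2).
\end{align*}

Fix $\eps=\eps_k$ so small that $f_k=f$ satisfies $\T f_k>f_k$ and $|f_k-G_k|\leq1/k$ on $[-k,k]$. The strict inequality survives small uniform perturbations of the data. By choosing the later $\eps_j$ small enough, we make $f_k$ a subsolution with step $\eps_k$ in $\{|x_1|<k\}$ for the final pair $(\psi,\varrho)$.

The functions $f_k$ converge locally uniformly to the function $G$ defined like $G_k$, with $\psi$ in place of $\psi_k$. Given $\Omega$, let $g=G$ near $\overline\Omega$. By Lemma \ref{comparison},
$$
\liminf_{k\to\infty}u_{\eps_k}\geq G\qquad\text{in }\Omega .
$$
On the other hand, $e^{2\psi}(G')^{p-1}=e^{-(p-1)\lambda x_1}$ is strictly decreasing. So $G$ is a supersolution of \eqref{pde} but not a solution. The solution $v$ with boundary values $g$ therefore satisfies $v\leq G$, with strict inequality at some point. At that point $u_{\eps_k}$ does not converge to $v$.
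\end{proof}

\end{document}
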